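\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\title[Proper groups acting transitively on copies]{When a proper permutation group acts transitively on the copies of a model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\begin{abstract}
Let $\M$ be a countably infinite model in which finite sets have finite algebraic closure, for instance an $\omega$-categorical model. We determine when a proper dense subgroup of the symmetric group acts transitively on the isomorphic copies of $\M$. Under Martin's Axiom for countable partial orders, this happens exactly when algebraic closure satisfies the anti-exchange law or any two injective sequences can be matched infinitely often by an automorphism. The necessity of this condition is proved in ZFC. Its sufficiency is independent of ZFC, since it fails in the Miller model for the infinitely branching rooted tree.
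\end{abstract}

\maketitle

\begin{section}{Introduction}

Fix a countably infinite set $\Omega$ and give $S = \Sym(\Omega)$ the topology of pointwise convergence. A \emph{model} will be a relational structure with universe $\Omega$, operations being replaced by their graphs. The group $S$ acts transitively on the set $\overline{\M}$ of models isomorphic to $\M$. Corson and Shelah \cite{CS} ask whether some proper dense subgroup $G$ does so as well, or equivalently whether $S = G \cdot \Aut(\M)$ for such a $G$. The question grew out of problems of Peter M. Neumann on partitions and on orders of type $\mathbb{Q}$ \cite[9.41 c) and 9.42]{KhMaz}. Assuming MA($\sigma$-centered), Corson and Shelah give a positive answer for the models which they call inductively flexible. They also observe that the answer is negative for $(\omega, <)$.

A small example shows that the dividing line is delicate. The permutations whose fixed point sets lie in a given nonprincipal ultrafilter form a proper dense subgroup. It is easily seen to be transitive on the perfect matchings of $\Omega$, although these are not inductively flexible. If the edges of the matching are given directions then, as we shall see, no proper dense subgroup is transitive on the copies.

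For a finite set $F \subseteq \Omega$ let $\Aut(\M)_F$ be the pointwise stabilizer of $F$. The \emph{algebraic closure} $\acl(F)$ is the union of the finite orbits of $\Aut(\M)_F$.

\begin{definition}
We say that a model $\M$
\begin{enumerate}
\item \emph{has finite closures} if $\acl(F)$ is finite for every finite $F$;
\item is \emph{convex} if it has finite closures and $\acl(F \cup \{a\}) \neq \acl(F \cup \{b\})$ whenever $F$ is finite and $a, b \notin \acl(F)$ are distinct;
\item is \emph{sequentially transitive} if for any two injective sequences $(a_n)_{n<\omega}$ and $(b_n)_{n<\omega}$ in $\Omega$ there is $h \in \Aut(\M)$ with $ha_n = b_n$ for infinitely many $n$.
\end{enumerate}
\end{definition}

Every $\omega$-categorical model has finite closures. Condition (2) is the anti-exchange law of convex geometries \cite{EJ}. It holds in inductively flexible models, where $\acl(F) = F$, and in the tree $\T = (\omega^{<\omega}, \subseteq)$, where $\acl(F)$ consists of the root and the initial segments of members of $F$. Condition (3) holds in vector spaces and projective spaces over finite fields (see Lemma \ref{twotypes}). For models with finite closures these two conditions account for all positive answers.

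\begin{theorem}\label{main} (ZFC + MA(countable)) For a model $\M$ with finite closures the following are equivalent.
\begin{enumerate}[(i)]
\item Some proper dense subgroup of $S$ acts transitively on $\overline{\M}$.
\item Some proper subgroup of $S$ acts transitively on both $\Omega$ and $\overline{\M}$.
\item $\M$ is convex or sequentially transitive.
\end{enumerate}
Moreover, one proper dense subgroup works for all convex models, and another works for all sequentially transitive models.
\end{theorem}

The hard implication is from (ii) to (iii). It needs no additional axiom, and it extends to many models without finite closures.

\begin{theorem}\label{obstruction} (ZFC) Suppose that either
\begin{enumerate}[(a)]
\item $\M$ has finite closures and is neither convex nor sequentially transitive; or
\item for some finite $F$ the group $\Aut(\M)_F$ has infinitely many orbits of the same finite size.
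\end{enumerate}
If $G \leq S$ acts transitively on both $\Omega$ and $\overline{\M}$ then $G = S$.
\end{theorem}

For the converse some additional axiom is unavoidable.

\begin{theorem}\label{miller} In the Miller model, if $G \leq S$ acts transitively on both $\Omega$ and $\overline{\T}$ then $G = S$.
\end{theorem}

Since $\T$ is convex, the question of Corson and Shelah for this single model is independent of ZFC. As another application we answer their question for all countably infinite groups: under MA(countable) the answer is positive precisely for the elementary abelian ones (Corollary \ref{groups}).

The axiom MA(countable) says that fewer than $2^{\aleph_0}$ dense open subsets of a nonempty Polish space always have a common point. It is weaker than MA($\sigma$-centered), so Theorem \ref{main} includes \cite[Theorem 1]{CS}. Our construction for convex models adapts the one-point extensions of \cite{CS}, together with the device of Shelah and Soukup \cite{ShSo} of preserving a permutation which is not covered by finitely many group elements. The main work lies in Theorems \ref{obstruction} and \ref{miller}, where $G$ is an arbitrary subgroup. A different classification of closed subgroups of $S$, also by the orbits of stabilizers of finite sets, is due to Bergman and Shelah \cite{BeSh}.

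Section \ref{compress} gives a criterion for a subgroup to be all of $S$. We use it to prove Theorem \ref{obstruction} in Section \ref{tethered} and Theorem \ref{miller} in Section \ref{steering}. Theorem \ref{main} and the applications are in Section \ref{applications}.

\end{section}

\begin{section}{Compressing groups}\label{compress}

Maps are composed from right to left and are identified with their graphs. We write $\subseteq^*$ and $=^*$ for inclusion and equality modulo finite sets, and ``almost all'' means all but finitely many. A \emph{moiety} is an infinite, coinfinite subset. A \emph{pairing} is a bijection between two disjoint infinite subsets of $\Omega$ whose union is coinfinite. The sets of points moved and fixed by $f \in S$ are $\supp(f)$ and $\fix(f)$, and $\Fin$ is the group of permutations with finite support. We say that $f$ \emph{displaces} $A$ if $fA \cap A = \emptyset$. By coloring its cycles, one sees that $\supp(f)$ is a union of three sets which $f$ displaces.

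For $\Fin \leq N \leq S$ let $[N]$ be the collection of binary relations on $\Omega$ which are contained in a union of finitely many elements of $N$. This collection contains the finite relations. It is closed under subsets, finite unions, inverses, compositions, and conjugation by permutations which normalize $N$.

\begin{definition}
A group $G$ with $\Fin \leq G \leq S$ is
\begin{enumerate}
\item \emph{$k$-compressing} if for all pairwise disjoint $Z_1, \ldots, Z_k$ with coinfinite union, and all pairwise disjoint infinite $Y_1, \ldots, Y_k$, there is $g \in G$ with $gZ_i \subseteq Y_i$ for each $i$;
\item \emph{locally compressing} if for all disjoint $Z$ and $W$, with $W$ infinite, there is $g \in G$ supported in $Z \cup W$ with $gZ \subseteq W$;
\item \emph{covering} if $S \subseteq [N]$ for every normal subgroup $N$ of $G$ which properly contains $\Fin$.
\end{enumerate}
\end{definition}

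Condition (2) is reminiscent of the vigorous groups of \cite{BEH}. To verify (1) or (2) it is enough always to obtain $gZ_i \subseteq^* Y_i$ or $gZ \subseteq^* W$. Indeed, one can first set aside a moiety of each target set and then repair the finitely many errors by transpositions. One may also assume that the sets $Z_i$ and $Z$ are infinite.

\begin{lemma}\label{basic} Let $G$ be $1$-compressing and let $N$ be a normal subgroup of $G$ which properly contains $\Fin$. Then
\begin{enumerate}[(i)]
\item $N$ is $1$-compressing;
\item between any two infinite subsets of $\Omega$ there is a bijection in $[N]$;
\item if every pairing is in $[N]$ then $S \subseteq [N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $f \in N$ displaces an infinite set $D$. Given an infinite $W$, choose $g \in G$ with $g(\Omega \setminus W) \subseteq D$. Then $g^{-1}fg \in N$ maps $\Omega \setminus W$ into $W$. Now let $Z$ be coinfinite and $Y$ infinite, and choose an infinite $W \subseteq \Omega \setminus Z$ with $Y \setminus W$ infinite. Elements of $N$ map $Z$ into $W$ and $W$ into $Y \setminus W$, which gives (i).

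Let $B$ be infinite. By mapping two complementary moieties into disjoint parts of $B$ we get an injection $\Omega \to B$ in $[N]$. The Schr\"oder--Bernstein construction gives a bijection $\Omega \to B$ contained in the union of this injection and the identity, and (ii) follows.

For (iii), take injections $\varphi_0, \varphi_1 \colon \Omega \to \Omega$ in $[N]$ whose ranges are disjoint and have coinfinite union. For every $s \in S$ the map $\varphi_1 s \varphi_0^{-1}$ is a pairing.
\end{proof}

The second part of the next lemma is a familiar argument about full moieties, as in \cite{DNT} and \cite{MN}. It uses the theorem of Schreier and Ulam \cite{SU} that every proper normal subgroup of $S$ lies in $\Fin$.

\begin{lemma}\label{full} Let $G$ be $1$-compressing and covering.
\begin{enumerate}[(i)]
\item $G$ has an element whose support is a moiety.
\item Suppose that for some moiety $A$, every permutation of $A$ agrees at almost all points of $A$ with an element of $G$. Then $G = S$.
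\end{enumerate}
\end{lemma}

\begin{proof}
Take pairwise disjoint infinite sets $A_n, B_n$ ($n<\omega$) with coinfinite union, and $g_n \in G$ mapping $\bigcup_m A_m$ into $B_n$. The map $\bigcup_n (g_n \res A_n)$ extends to a permutation, so it lies in $[G]$. Hence some $f \in G$ agrees infinitely often with $g_m$ and infinitely often with $g_n$, where $m \neq n$. As $g_m$ and $g_n$ differ at infinitely many points, one of $f^{-1}g_m$ and $f^{-1}g_n$ has infinite support. This proves (i).

For (ii) let $K \leq \Sym(A)$ consist of the elements of $G$ supported in $A$. If $u \in K$, and $g \in G$ agrees with $\pi \in \Sym(A)$ at almost all points of $A$, then $\pi u \pi^{-1}$ and $gug^{-1}$ differ by an element of $\Fin$. So $K$ is normal in $\Sym(A)$. It contains a conjugate of the element from (i), and therefore $K = \Sym(A)$. By conjugation $G$ contains all permutations with coinfinite support, and these generate $S$.
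\end{proof}

\begin{proposition}\label{criterion} Let $G$ be $1$-compressing and covering. If $G$ is also $2$-compressing or locally compressing, then $G = S$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is $2$-compressing. Take $f \in G$ whose support is a moiety, and an infinite set $D$ which $f$ displaces. Given disjoint $Z, W$ with $W$ infinite, choose $g \in G$ with $gZ \subseteq D$ and $g(\Omega \setminus (Z \cup W)) \subseteq \fix(f)$. Then $g^{-1}fg$ is supported in $Z \cup W$ and displaces $Z$. So in either case $G$ is locally compressing.

We next show the following.
\begin{enumerate}
\item[$(*)$] Suppose that $f \in G$ has coinfinite support and displaces $Z$, and that $W$ is infinite and disjoint from $B = Z \cup fZ$. Then some element of $G$ supported in $B \cup W$ agrees with $f$ on $Z$.
\end{enumerate}
Note that $B \subseteq \supp(f)$. Choose an infinite $W' \subseteq \fix(f)$ with $W \setminus W'$ infinite. Use local compression to move $\supp(f) \setminus B$ into $W'$, and then $W'$ into $W \setminus W'$. The composite $k$ fixes $B$ pointwise, so $kfk^{-1}$ is as required.

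Let $N$ be the normal subgroup generated by the elements of $G$ with coinfinite support, and let $y \colon A \to A'$ be a pairing. By Lemma \ref{full}(i) and covering we have $y \in [N]$. So $A$ has a finite partition such that on each piece $Z$ the map $y$ agrees with a product $f_r \cdots f_1$ of elements of $G$ with coinfinite support. Put $Z_0 = Z$ and $Z_i = f_i \cdots f_1 Z$. After refining the partition we may assume that
\begin{itemize}
\item each $f_i$ either fixes $Z_{i-1}$ pointwise or displaces it; and
\item each $Z_i$ lies within one part of a fixed partition of $\Omega$ into $r+2$ infinite sets.
\end{itemize}
One of these $r+2$ parts misses $Z_0 \cup \cdots \cup Z_r$; let $W$ be a moiety of that part. Replace each $f_i$ by the identity or by the element which $(*)$ provides for $Z_{i-1}$ and $W$. The new product $f_Z$ still agrees with $y$ on $Z$, and it has coinfinite support.

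Since $f_Z$ displaces $Z$, we may use $(*)$ again to arrange that $f_Z$ is supported in $Z \cup yZ \cup W_Z$, where the sets $W_Z$ are disjoint from each other and from $A \cup A'$. The $f_Z$ now have disjoint supports, and their product extends $y$. Every permutation of a moiety is a composite of two pairings, so Lemma \ref{full}(ii) gives $G = S$.
\end{proof}

A \emph{bounded chain} is a sequence $R_1 \subseteq R_2 \subseteq \cdots$ of equivalence relations on $\Omega$ such that for each $k$ the sizes of the $R_k$-classes have a finite bound. The next lemma is analogous to the existence of universal spaces of asymptotic dimension zero \cite{DZ}.

\begin{lemma}\label{chain} If $N$ is $1$-compressing and $(R_k)$ is a bounded chain, then there is $e \in S$ with $eR_ke^{-1} \in [N]$ for all $k$.
\end{lemma}

\begin{proof}
Partition $\Omega$ into infinite sets $\Omega_j$ ($j<\omega$) and let $Z$ be a moiety of $\Omega_0$. By Lemma \ref{basic}(ii) there are bijections $\varphi_j \colon \Omega \to \Omega_j$ in $[N]$ such that $\varphi_0$ fixes $Z$ pointwise. Choose $z \colon \Omega \to Z$ whose nonempty fibers are the classes of $\bigcup_k R_k$.

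Order $\Omega$ in type $\omega$ and let $R_0$ be equality. Within each $R_k$-class, number the $R_{k-1}$-classes $0, 1, \ldots$ in the order of their least elements, and let $d_k(x)$ be the number of the class of $x$. Each function $d_k$ is bounded, and for each $x$ we have $d_k(x) = 0$ for all large $k$. So we may define
$$u(x) = \varphi_{d_1(x)} \varphi_{d_2(x)} \cdots \varphi_{d_k(x)} z(x) \qquad (k \text{ large}).$$
The $\varphi_j$ have disjoint ranges, so $u(x)$ determines all the $d_k(x)$ and then $z(x)$. These data determine $x$, and hence $u$ is injective.

If $(x, x') \in R_k$ then $z(x) = z(x')$ and $d_j(x) = d_j(x')$ for $j > k$. Thus $(ux, ux')$ lies in one of the finitely many maps
$$\varphi_{d_1(x')} \cdots \varphi_{d_k(x')} \varphi_{d_k(x)}^{-1} \cdots \varphi_{d_1(x)}^{-1},$$
and $uR_ku^{-1} \in [N]$. Take $e = \psi u$, where $\psi \in [N]$ is a bijection from $u\Omega$ to $\Omega$.
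\end{proof}

The assumption $\Fin \leq G$ will be harmless.

\begin{lemma}\label{addfin} If $G \leq S$ is transitive on $\Omega$ and $G \cdot \Fin = S$, then $G = S$.
\end{lemma}

\begin{proof}
The index of $G$ is countable. By \cite{DNT}, a subgroup of index less than $2^{\aleph_0}$ lies between the pointwise and setwise stabilizers of some finite set. By transitivity this set is empty.
\end{proof}

\end{section}

\begin{section}{Tethered models and the proof of Theorem \ref{obstruction}}\label{tethered}

From now on we write $H = \Aut(\M)$. If $G$ is transitive on $\overline{\M}$ then it carries any copy $e_0\M$ to any other copy $e_1\M$. That is,
$$\text{for all } e_0, e_1 \in S \text{ there is } h \in H \text{ with } e_1 h e_0^{-1} \in G. \eqno{(\dagger)}$$
A set or relation which is invariant under some $H_F$, with $F$ finite, has only countably many translates under $H$. A \emph{trisection} of $\M$ is a partition of $\Omega$ into three infinite sets, each invariant under some such $H_F$.

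\begin{lemma}\label{threetypes} Suppose that $\M$ has a trisection and is not sequentially transitive. If $G \geq \Fin$ is transitive on $\overline{\M}$ then $G$ is $1$-compressing and $2$-compressing.
\end{lemma}

\begin{proof}
Let $(D_1, D_2, D_3)$ be a trisection. Choose an infinite set $P$ which is almost contained in, or almost disjoint from, each of the countably many sets $hD_i$. Then every $hP$ is almost contained in some $D_i$, and in particular $P$ is a moiety. We claim:
\begin{enumerate}
\item[$(*)$] For every moiety $A$ and every partition of $\Omega$ into at most three sets, some $G$-translate of $A$ is almost contained in one of the parts.
\end{enumerate}
After refining and making finite changes we may assume that there are three infinite parts $Y_1, Y_2, Y_3$. Then $(*)$ follows from $(\dagger)$ with $e_0P = A$ and $e_1D_i = Y_i$.

Suppose that $G$ is not $1$-compressing. Then there are moieties $A$ and $B$ such that $gA \cap B$ is infinite for every $g \in G$. Let $\mathcal{U}$ consist of the sets which almost contain a $G$-translate of $A$, and define $\mathcal{V}$ in the same way from $B$. Every member of $\mathcal{U}$ has infinite intersection with every member of $\mathcal{V}$. If $C \in \mathcal{U}$ then $\Omega \setminus C \notin \mathcal{V}$, so $C \in \mathcal{V}$ by $(*)$. By symmetry $\mathcal{U} = \mathcal{V}$. If $C, C' \in \mathcal{U}$ then neither $C \setminus C'$ nor $\Omega \setminus C$ is in $\mathcal{U}$, so $C \cap C' \in \mathcal{U}$ by $(*)$. It follows that $\mathcal{U}$ is a $G$-invariant nonprincipal ultrafilter. No set displaced by $g \in G$ lies in $\mathcal{U}$, and hence $\fix(g) \in \mathcal{U}$.

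Let $(a_n)$ and $(b_n)$ be injective sequences, and let $(u_n)$ enumerate a moiety in $\mathcal{U}$. Apply $(\dagger)$ with $e_0a_{2n} = u_n = e_1b_{2n}$. The element $e_1he_0^{-1}$ fixes infinitely many $u_n$, and for these $n$ we have $ha_{2n} = b_{2n}$. So $\M$ is sequentially transitive, a contradiction. Therefore $G$ is $1$-compressing.

Now let $Z_1, Z_2$ be disjoint infinite sets with coinfinite union, and likewise $Y_1, Y_2$. List the pairs $(hD_1, hD_2)$ as $(D_1^n, D_2^n)$ for $n<\omega$. Choose pairwise disjoint infinite sets $P_i^n \subseteq D_i^n$ with coinfinite union. Choose $g_n \in G$ so that the sets $g_n(Z_1 \cup Z_2)$ are pairwise disjoint with coinfinite union. Apply $(\dagger)$ with $e_0D_i = Y_i$ and $e_1P_i^n = g_nZ_i$ for $i = 1, 2$ and all $n$. The resulting $g \in G$ satisfies, for some $n$,
$$gY_i = e_1D_i^n \supseteq g_nZ_i \qquad (i = 1, 2).$$
So $g^{-1}g_n$ maps each $Z_i$ into $Y_i$.
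\end{proof}

\begin{definition}
A model $\M$ is \emph{tethered} if there are a pairing $y_0$ and a bounded chain $(R_k)$ such that for every $h \in H$ there is $k$ with $hy_0h^{-1} \subseteq^* R_k$.
\end{definition}

\begin{lemma}\label{tetheredcovering} If $\M$ is tethered, and $G$ is $1$-compressing and transitive on $\overline{\M}$, then $G$ is covering.
\end{lemma}

\begin{proof}
Let $N$ be a normal subgroup of $G$ properly containing $\Fin$, and let $y$ be a pairing. Choose $e_0$ with $e_0y_0e_0^{-1} = y$. By Lemmas \ref{basic}(i) and \ref{chain}, choose $e_1$ with $e_1R_ke_1^{-1} \in [N]$ for all $k$. For $g = e_1he_0^{-1} \in G$ and a suitable $k$ we have $gyg^{-1} \subseteq^* e_1R_ke_1^{-1}$. Since $g$ normalizes $N$ we get $y \in [N]$, and Lemma \ref{basic}(iii) applies.
\end{proof}

Write $x \sim_F x'$ if $\acl(F \cup \{x\}) = \acl(F \cup \{x'\})$. This $H_F$-invariant equivalence relation grows with $F$, and its classes are finite when $\M$ has finite closures. If $F, a, b$ witness that such a model is not convex, then every point in the infinite orbit $H_Fa$ has a nontrivial $\sim_F$-class.

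\begin{lemma}\label{aretethered}
A model which has finite closures and is not convex is tethered. A model as in Theorem \ref{obstruction}(b) is tethered, and is neither convex nor sequentially transitive.
\end{lemma}

\begin{proof}
In the first case let $F, a, b$ witness the failure of convexity, and let $F = F_0 \subseteq F_1 \subseteq \cdots$ be finite sets with union $\Omega$. Any two classes of the relations $\sim_{F_j}$ are nested or disjoint. So we get a bounded chain by declaring that $(x, x') \in R_k$ if $x = x'$ or, for some $j$, the two points lie in a common $\sim_{F_j}$-class of size at most $k$.

Since each $\acl(F_j)$ is finite, there are sets $H_Fa = O_0 \supseteq O_1 \supseteq \cdots$ with $O_j$ an infinite orbit of $H_{F_j}$. Choose a pairing $y_0 = \{(a_n, b_n) : n < \omega\}$ with $a_n \in O_n$ and $a_n \sim_F b_n$. Given $h \in H$, take $j$ and $j'$ with $hF \subseteq F_j \subseteq hF_{j'}$. Then $ha_n \sim_{F_j} hb_n$ for all $n$. The points $ha_n$ with $n \geq j'$ lie in $hO_{j'}$, hence in one orbit of $H_{F_j}$, so their $\sim_{F_j}$-classes have a common size $k$. Thus $hy_0h^{-1} \subseteq^* R_k$.

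In the second case $\acl(F)$ is infinite, so $\M$ is not convex. Write $H = \bigcup_{j<\omega} h_jH_F$ with $h_0 = 1$. Recursively choose sets $P_n$, each a union of two orbits of the given size, so that the finite sets $Q_n = \bigcup_{j \leq n} h_jP_n$ are pairwise disjoint. This is possible because a finite set meets only finitely many $h_j$-translates of these orbits, for each $j$. Let the nontrivial classes of $R_k$ be the sets $\bigcup_{j \leq \min(k, n)} h_jP_n$ for $n<\omega$. This is a bounded chain.

Pick distinct $a_n, b_n \in P_n$. If $h \in h_kH_F$ and $n \geq k$ then $ha_n, hb_n \in h_kP_n$. So the pairing $\{(a_{2n}, b_{2n}) : n<\omega\}$ shows that $\M$ is tethered. Also $ha_n \in Q_n$ for large $n$, while $a_{n+1} \in Q_{n+1}$. So the sequences $(a_n)$ and $(a_{n+1})$ show that $\M$ is not sequentially transitive.
\end{proof}

It remains to treat models without a trisection.

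\begin{lemma}\label{twotypes} Suppose that $\M$ has no trisection. Then $\M$ has finite closures. Moreover, either $\M$ is sequentially transitive, or there are a finite set $F_0$ and complementary moieties $D_1, D_2$ such that
\begin{enumerate}[(a)]
\item for every finite $F \supseteq F_0$ the infinite orbits of $H_F$ are the sets $D_i \setminus \acl(F)$;
\item if $A =^* D_i$ and $h \in H$ then some element of $\Fin$ maps $hA$ onto $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $H_F$ has finitely many orbits, at most two of which are infinite, since otherwise its orbits could be grouped into a trisection. In particular $\M$ has finite closures. Choose $F_0$ maximizing the number $d$ of infinite orbits. Partition $\Omega$ into $H_{F_0}$-invariant sets $D_i$ ($1 \leq i \leq d$), each containing one infinite orbit. Then (a) holds by maximality. Taking $F = F_0 \cup hF_0$, we see that each $h \in H$ permutes the $D_i$ modulo finite sets.

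Suppose that this action on the $D_i$ is transitive, as it is when $d = 1$. Let $(a_n)$ and $(b_n)$ be injective sequences. After passing to an infinite set of indices and applying an automorphism to each sequence, we may assume that all terms lie in $D_1$. Let $h \in H_{F_0}$ and let $F \supseteq F_0$ be finite. For large $n$ both $ha_n$ and $b_n$ lie in the $H_{hF}$-orbit $D_1 \setminus \acl(hF)$. So some element of $H_{F_0}$ agrees with $h$ on $F$ and sends $a_n$ to $b_n$. Repeat this step with increasing $n$, each time adding to $F$ the point $a_n$, the next point of $\Omega$, and the preimage of that point under the current automorphism. The automorphisms converge to one which sends $a_n$ to $b_n$ infinitely often. So $\M$ is sequentially transitive.

Otherwise $d = 2$ and $hD_i =^* D_i$ for all $h \in H$. For $A =^* D_i$ the map
$$h \mapsto |hA \setminus A| - |A \setminus hA|$$
is a homomorphism $H \to \mathbb{Z}$ which vanishes on some $H_F$. By induction on $n$, every stabilizer of a finite set has finitely many orbits on $\Omega^n$. So $H_F$ has finitely many double cosets in $H$. The homomorphism therefore has finite image and is trivial, which gives (b).
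\end{proof}

\begin{lemma}\label{twotypesfull} Suppose that $\M$ has no trisection and is neither convex nor sequentially transitive. If $G \geq \Fin$ is transitive on $\overline{\M}$ then $G = S$.
\end{lemma}

\begin{proof}
Take $F_0, D_1, D_2$ from Lemma \ref{twotypes}. By $(\dagger)$ and (b), the group $G$ is transitive on moieties, so it is $1$-compressing. It is covering by Lemmas \ref{tetheredcovering} and \ref{aretethered}.

\medskip

\noindent\emph{Case 1: for every finite $F \supseteq F_0$ and each $i$, only finitely many $\sim_F$-classes contain two points of $D_i$.}

Fix $F \supseteq F_0$ such that $\sim_F$ has infinitely many nontrivial classes, and let $A_i = D_i \setminus \acl(F)$. Since the $A_i$ are $H_F$-orbits, every class outside $\acl(F)$ consists of one point of $A_1$ and one point of $A_2$. Let $\sigma \in S$ exchange these two points in each such class and fix $\acl(F)$ pointwise. For $h \in H$ and almost all $x \in A_1$, the points $\sigma x$ and $h\sigma h^{-1}x$ lie in $D_2$ and are $\sim_{F \cup hF}$-equivalent to $x$. So the case hypothesis gives
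$$h(\sigma \res A_1)h^{-1} =^* \sigma \res A_1.$$

By (b), and by $(\dagger)$ with $e_0 = 1$ and $e_1 = \sigma$, there is $f \in G$ with $fA_1 = A_2$. For a bijection $y \colon A_1 \to A_2$ let $e_y \in S$ equal $y\sigma$ on $A_2$ and the identity elsewhere, so that $e_y(\sigma \res A_1)e_y^{-1} = y$. Given $\pi \in \Sym(A_1)$, apply $(\dagger)$ with $e_0 = e_{f \res A_1}$ and $e_1 = e_{f\pi}$. We get $g \in G$ with $g(f \res A_1)g^{-1} =^* f\pi$. Then $f^{-1}gfg^{-1}$ agrees with $\pi$ at almost all points of $A_1$, and $G = S$ by Lemma \ref{full}(ii).

\medskip

\noindent\emph{Case 2: for some finite $F \supseteq F_0$ and some $i$, infinitely many $\sim_F$-classes contain two points of $D_i$.}

Now $\sim_F$ partitions the orbit $D = D_i \setminus \acl(F)$ into blocks of a common size $m \geq 2$. This partition has countably many translates under $H$. So we can recursively choose a moiety $P$ of $D$ such that, for each $h \in H$, only finitely many blocks contain two points of $hP$. We obtain the following.
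\begin{enumerate}
\item[$(*)$] Let $A$ be a moiety, let $X$ be a moiety of $A$, and let $B$ be a moiety partitioned into blocks of size $m$. Then there is $g \in G$ with $gA = B$ such that only finitely many blocks contain two points of $gX$.
\end{enumerate}
Indeed, apply $(\dagger)$ with $e_0D = A$, $e_0P = X$, and $e_1$ carrying the blocks of $D$ onto those of $B$, and then make a finite correction using (b).

It suffices to find $c \in G$ whose support is a moiety and whose nontrivial cycles all have length $m$. For suppose that $Z$ and $W$ are disjoint infinite sets, where we may assume that $Z \cup W$ is coinfinite. Apply $(*)$ with $A = Z \cup W$, with $X = Z$, and with the nontrivial cycles of $c$ as blocks. Then $g^{-1}cg$ is supported in $Z \cup W$ and maps almost all of $Z$ into $W$. So $G$ is locally compressing, and Proposition \ref{criterion} gives $G = S$. We construct $c$ in three steps.

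First we choose an element $f$ and suitable blocks. By Lemma \ref{full}(i) there is $f \in G$ whose support is a moiety. We may assume that $f^2 \notin \Fin$. Otherwise take $k \in G \setminus \Fin$ supported in a set which $f$ displaces. Then $(fk)^2$ agrees with $k$ at almost all points of that set, and we replace $f$ by $fk$. Let $B = \supp(f)$. Select one pair $\{x, fx\}$ from each finite cycle of $f$ in $B$, and select the pairs $\{x_{3j}, x_{3j+1}\}$ from each infinite cycle $(x_j)_{j \in \mathbb{Z}}$. Infinitely many points of $B$ remain unselected. So $B$ can be partitioned into blocks of size $m$ with each selected pair inside a block.

Next we find a set $X \subseteq B$ which can be moved independently of $B \setminus X$. Let $r = 4m - 3$, let $X_0$ be a moiety, and let $k_0 = 1$. For $1 \leq j \leq r$ use $1$-compression to choose a $G$-conjugate $k_j$ of $f$ which displaces the coinfinite set $X_0 \cup \supp(k_{j-1})$. The supports increase, and the sets $k_jX_0$ are pairwise disjoint. Apply $(*)$ to the moiety $X_0 \cup \fix(k_r)$, its subset $X_0$, and our partition of $B$. Put $X = gX_0$ and replace each $k_j$ by $gk_jg^{-1}$. Now the $k_j$ fix $B \setminus X$ pointwise, the sets $k_jX$ are pairwise disjoint, and $X$ contains only finitely many selected pairs.

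Consider the maximal runs of consecutive points of $X$ along the cycles of $f$. By the last property no run is infinite, and only finitely many runs are whole cycles. So there are infinitely many other runs, and the set
$$Y = \{x \in B \setminus X : fx \in X\}$$
is infinite.

Finally we produce $3$-cycles. Put $f_j = k_jfk_j^{-1}$, which has support $(B \setminus X) \cup k_jX$, and put $v_\ell = f_{2\ell}^{-1}f_{2\ell+1}$ for $0 \leq \ell \leq 2m-2$. For $x \in B \setminus X$ we have $f_jx = k_jfx$. So $v_\ell$ fixes such an $x$ if $x \notin Y$, and sends it into $k_{2\ell+1}X$ if $x \in Y$. Thus $v_\ell$ displaces $Y$ and is supported in $Y \cup k_{2\ell}X \cup k_{2\ell+1}X$.

Let $t$ be the product of the transpositions $(x \;\; v_0x)$ for $x \in Y$. If $\ell \geq 1$ then $t$ agrees with $v_0$ on $\supp(v_\ell)$, and therefore
$$v_0v_\ell v_0^{-1}v_\ell^{-1} = t \cdot v_\ell t v_\ell^{-1} = \prod_{x \in Y} (x \;\; v_0x \;\; v_\ell x).$$
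These elements of $G$ generate an alternating group of degree $2m$. It acts in the same way on each of the disjoint tuples $(x, v_0x, \ldots, v_{2m-2}x)$ for $x \in Y$, and it fixes all other points, including those of $X$. Let $c$ be an element of this group which acts on each tuple as a product of two disjoint $m$-cycles.
\end{proof}

\begin{proposition}\label{general} Suppose that $\M$ is tethered and is neither convex nor sequentially transitive. If $G \leq S$ acts transitively on both $\Omega$ and $\overline{\M}$ then $G = S$.
\end{proposition}

\begin{proof}
By Lemma \ref{addfin} we may assume that $\Fin \leq G$. If $\M$ has a trisection, apply Lemma \ref{threetypes}, Lemma \ref{tetheredcovering} and Proposition \ref{criterion}. Otherwise apply Lemma \ref{twotypesfull}.
\end{proof}

Together with Lemma \ref{aretethered}, this proves Theorem \ref{obstruction}.

\end{section}

\begin{section}{Steering groups and the proof of Theorem \ref{miller}}\label{steering}

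\begin{definition}
A \emph{rule} is a function $X$ which assigns an infinite subset of $\Omega$ to each finite sequence from $\Omega$. A sequence $b \in \Omega^\omega$ \emph{follows} $X$ if $b(i) \in X(b \res i)$ for all $i$. A group $G$ with $\Fin \leq G \leq S$ is \emph{steering} if for every rule $X$ and every injective sequence $(a_i)$ with coinfinite range there is $g \in G$ such that $(ga_i)$ follows $X$.
\end{definition}

Rules which depend only on the length of a sequence show that a steering group is $k$-compressing for every $k$.

\begin{lemma}\label{treesteering} If $G \geq \Fin$ is transitive on $\overline{\T}$ then $G$ is steering.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $\omega^{<\omega}$, and let $X$ and $(a_i)$ be given. List the nodes of odd length so that each comes after its proper initial segments of odd length. Along this list define an injection $e_1$ with coinfinite range such that
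$$e_1(t) \in X\big(e_1(t \res 1), e_1(t \res 3), \ldots, e_1(t \res (2i-1))\big)$$
whenever $t$ has length $2i+1$. Extend $e_1$ to a permutation. Let $e_0 \in S$ send the zero sequence of length $2i+1$ to $a_i$ for each $i$. Automorphisms of $\T$ preserve lengths and initial segments, so the element given by $(\dagger)$ is as required.
\end{proof}

The Miller model $V_{\omega_2}$ is obtained from a model of GCH by a countable support iteration of Miller's rational perfect tree forcing, of length $\omega_2$. We write $V_\alpha$ for the intermediate extensions, which satisfy CH when $\alpha < \omega_2$. A family of infinite subsets of $\omega$ is \emph{groupwise dense} if it is closed under infinite almost-subsets and, for each partition of $\omega$ into finite intervals, contains a union of infinitely many of the intervals. We use four known facts.

\begin{enumerate}
\item[(M1)] In $V_{\omega_2}$ we have $\mathfrak{g} = \mathfrak{d} = \aleph_2$. Thus any $\aleph_1$ groupwise dense families have a common member, and no $\aleph_1$ functions form a dominating family \cite[Section 11.9]{Blass}.

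\item[(M2)] If $r$ is a real and $\Phi$ is a function from reals to reals in $V_{\omega_2}$, then for some $\alpha < \omega_2$ both $r$ and the restriction of $\Phi$ to the reals of $V_\alpha$ belong to $V_\alpha$. Moreover $V_{\omega_2}$ is a generic extension of $V_\alpha$ by a countable support iteration of Miller forcing. These are the standard reflection and factorization properties of such iterations; see \cite{BlSh}.

\item[(M3)] Let $\mathbb{P}$ be a countable support iteration of Miller forcing. Let $\mathfrak{A} \ni \mathbb{P}$ be a countable elementary submodel of a sufficiently large $\mathcal{H}(\chi)$, and let $E_m$ ($m<\omega$) be dense subsets of $\mathbb{P} \cap \mathfrak{A}$, not necessarily belonging to $\mathfrak{A}$. Then every $p \in \mathbb{P} \cap \mathfrak{A}$ has an extension forcing that the generic filter meets each $E_m$. This property comes from Repov\v{s} and Zdomskyy \cite{RZ}; for iterations see also \cite[Theorem 2.5]{HSZ}.

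\item[(M4)] In $V_{\omega_2}$ there is a set $\Pi$ of $\aleph_1$ functions $\omega^{<\omega} \to \omega$ with the following property. For every $x \in \omega^\omega$ there are $\pi \in \Pi$ and $k<\omega$ such that each interval of length $k$ contains an $i$ with $x(i) = \pi(x \res i)$. This is Kamo's theorem on constant prediction \cite{Kamo}.
\end{enumerate}

For the next two lemmas we work in $V_{\omega_2}$, with a steering group $G$ and a normal subgroup $N$ of $G$ which properly contains $\Fin$. By Lemma \ref{basic} the group $N$ is $1$-compressing, and we can fix injections $\varphi_j \colon \Omega \to \Omega$ in $[N]$, for $j<\omega$, whose ranges are pairwise disjoint and have coinfinite union.

\begin{lemma}\label{blocks} Let $y \colon \Omega \to \Omega$ be injective and let $A_n$ ($n<\omega$) be pairwise disjoint nonempty finite sets. Then $y \res \bigcup_{n \in Y} A_n \in [N]$ for some infinite $Y \subseteq \omega$.
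\end{lemma}

\begin{proof}
Identify $\Omega$ with $\omega$. Write $A_n = \{x_i : i \in I_n\}$, where $(x_i)$ is injective and $(I_n)$ is a partition of $\omega$ into consecutive intervals. Put $a_{2i} = \varphi_0x_i$ and $a_{2i+1} = \varphi_1yx_i$. For each rule $X$ choose $g_X \in G$ such that $b_X = (g_Xa_i)_{i<\omega}$ follows $X$. It is enough to find $X$ and $f \in N$ such that, for infinitely many $n$,
$$f(b_X(2i)) = b_X(2i+1) \quad \text{for all } i \in I_n. \eqno{(*)_n}$$
For then $y$ agrees with $\varphi_1^{-1}g_X^{-1}fg_X\varphi_0 \in [N]$ on the corresponding sets $A_n$.

By (M2) choose $\alpha<\omega_2$ such that $V_\alpha$ contains $(I_n)$ and the restriction of $X \mapsto b_X$ to the rules in $V_\alpha$. By (M1) there is an infinite set whose increasing enumeration is bounded by no function in $V_\alpha$. Take $f \in N$ mapping the even numbers into this set. The function $n \mapsto \max_{i \leq 2n} f(i)$ bounds that enumeration, so $f$ too is bounded by no function in $V_\alpha$.

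Work in $V_\alpha$, and let $\mathbb{P}$ be the remaining iteration and $\dot{f}$ a name for $f$. Let $p$ be any condition forcing that $\dot{f} \in \omega^\omega$ is bounded by no function in $V_\alpha$. By genericity it suffices to find a rule $X$ and an extension of $p$ forcing that $(*)_n$ holds for infinitely many $n$.

For a condition $r$ extending $p$ and $a < \omega$, let $C(r, a)$ be the set of $c$ such that some extension of $r$ forces $\dot{f}(a) = c$. The set
$$U(r) = \{a : C(r, a) \text{ is infinite}\}$$
is infinite, since otherwise $r$ would force a bound on $\dot{f}$. Take a countable $\mathfrak{A} \prec \mathcal{H}(\chi)$ containing $\mathbb{P}$, $p$ and $\dot{f}$. List the extensions of $p$ in $\mathfrak{A}$ as $(p_n)$, each appearing infinitely often.

We define $X$ recursively along sequences $b$ which have followed it so far, together with conditions $r_i \in \mathfrak{A}$ which depend only on $b \res 2i$. If $i = \min I_n$ let $r_i = p_n$. Once $r_i$ is defined, put
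$$X(b \res 2i) = U(r_i), \qquad X(b \res (2i+1)) = C(r_i, b(2i)).$$
By elementarity some extension of $r_i$ in $\mathfrak{A}$ forces $\dot{f}(b(2i)) = b(2i+1)$. Let $r_i^+$ be the first one in our list, and let $r_{i+1} = r_i^+$ if $i$ and $i+1$ lie in the same interval. On all other finite sequences let $X$ take the value $\omega$.

The sequence $b_X$ belongs to $V_\alpha$ and follows $X$. Run the recursion along it, and let $q_n = r_i^+$ for $i = \max I_n$. Then $q_n \in \mathfrak{A}$ extends $p_n$ and forces $(*)_n$. So each set
$$E_m = \{q_n : n \geq m\} \cup \{r \in \mathbb{P} \cap \mathfrak{A} : r \text{ is incompatible with } p\}$$
is dense in $\mathbb{P} \cap \mathfrak{A}$. The extension of $p$ given by (M3) is as required.
\end{proof}

\begin{lemma}\label{allpairings} Every pairing belongs to $[N]$.
\end{lemma}

\begin{proof}
This time identify $\Omega$ with $\omega^{<\omega}$. Take $\Pi$ from (M4), and for $\pi \in \Pi$ define an injection by $y_\pi(t) = t^\frown\pi(t)$. Enumerate $\Omega$, and choose pairwise disjoint finite sets $A_n$ such that $A_n$ contains an immediate successor of each of the first $n+1$ nodes. For each $\pi$ the family
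$$\Big\{Y \in [\omega]^{\aleph_0} : y_\pi \res \bigcup_{n \in Y} A_n \in [N]\Big\}$$
is groupwise dense, by Lemma \ref{blocks} applied to unions of the $A_n$ over intervals. By (M1) these families have a common member $Y$. Put $L = \bigcup_{n \in Y} A_n$. Then every node has infinitely many immediate successors in $L$, and $y_\pi \res L \in [N]$ for all $\pi \in \Pi$.

Let $y = \{(u_n, v_n) : n<\omega\}$ be a pairing. Let $w_{n,j} = u_n$ for even $j$ and $w_{n,j} = v_n$ for odd $j$, and let $(a_i)$ be the concatenation of the finite sequences
$$\varphi_0w_{n,0}, \; \varphi_1w_{n,1}, \; \ldots, \; \varphi_nw_{n,n} \qquad (n = 0, 1, \ldots).$$
This sequence is injective and has coinfinite range. Consider the rule which asks for an immediate successor in $L$ of the preceding term, or of the root at the first step. As $G$ is steering, there are $g \in G$ and $x \in \omega^\omega$ with $ga_i = x \res (i+1) \in L$ for all $i$.

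Take $\pi$ and $k$ for this $x$ as in (M4), and put $\rho = g^{-1}(y_\pi \res L)g \in [N]$. Among any $k$ consecutive positive integers there is an $i$ with $\rho(a_{i-1}) = a_i$. So for each $n \geq k$ there is $j \in \{1, \ldots, k\}$ such that $\varphi_j^{-1}\rho\varphi_{j-1}$ sends $u_n$ to $v_n$, or $v_n$ to $u_n$. Thus $y$ is almost contained in the union of these $k$ maps and their inverses, and $y \in [N]$.
\end{proof}

By Lemmas \ref{allpairings} and \ref{basic}(iii), every steering group in the Miller model is covering, and so equals $S$ by Proposition \ref{criterion}. If $G$ is as in Theorem \ref{miller} then $G \cdot \Fin$ is steering by Lemma \ref{treesteering}. Lemma \ref{addfin} now gives $G = S$, and Theorem \ref{miller} is proved.

\end{section}

\begin{section}{Proof of Theorem \ref{main} and applications}\label{applications}

A subgroup is transitive on $\overline{\M}$ exactly when it meets every coset $sH$. It is dense if it contains $\Fin$. We now construct the two groups of Theorem \ref{main}.

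\begin{lemma}\label{ultrafilter} (ZFC + MA(countable)) There is a proper dense subgroup of $S$ which is transitive on $\overline{\M}$ for every sequentially transitive $\M$.
\end{lemma}

\begin{proof}
Under MA(countable) there is a selective ultrafilter $\mathcal{U}$ on $\Omega$ \cite{Canjar}. By a theorem of Mathias \cite{Mathias}, for every analytic family $\mathcal{A}$ of infinite sets there is $A \in \mathcal{U}$ whose infinite subsets all lie in $\mathcal{A}$ or all lie outside $\mathcal{A}$. Let $G = \{g \in S : \fix(g) \in \mathcal{U}\}$, a proper subgroup containing $\Fin$.

Let $\M$ be sequentially transitive and let $s \in S$. The family $\mathcal{A}$ of infinite sets on which $s$ agrees with some element of $H$ is analytic, and every infinite set has a subset in $\mathcal{A}$. So $\mathcal{A}$ meets $\mathcal{U}$, which means that $s \in HG$. Hence $S = HG$, and taking inverses gives $S = GH$.
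\end{proof}

\begin{lemma}\label{step} (ZFC + MA(countable)) Suppose that $\Fin \leq K \leq S$, that $|K| < 2^{\aleph_0}$, and that $y \in S \setminus [K]$. If $\M$ is convex and $s \in S$, then there is $g \in sH$ with $y \notin [\langle K, g \rangle]$.
\end{lemma}

\begin{proof}
Call a finite set $A$ \emph{closed} if $\acl(A) = A$. Call $p$ \emph{admissible} if it is the restriction of an element of $sH$ to a finite closed set. The admissible maps determine a base for the Polish space $sH$.

Suppose that $A \subsetneq B$ are finite closed sets, and choose $a \in B \setminus A$ with $\acl(A \cup \{a\})$ minimal. By convexity $A \cup \{a\}$ is closed. If $p = sh \res A$ then $p \cup \{(a, b)\}$ is admissible for all $b$ in the infinite set $shH_Aa$. So any prescribed point can be put into the domain of an admissible map by finitely many one-point extensions, each with infinitely many choices for the new value. The same holds for the range, with infinitely many choices for each new argument.

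Fix a finite $\Phi \subseteq K$ and $\ell < \omega$. For a partial injection $p$, let $\Gamma_p$ be the graph of bounded degree on $\Omega$ whose edges are the pairs $\{x, fx\}$ with $f \in \Phi \cup \{p\}$. Let $O_{\Phi, \ell}$ be the set of $g \in sH$ for which some $x$ has distance greater than $\ell$ from $yx$ in $\Gamma_g$. This set is open, since a ball in $\Gamma_g$ depends on finitely many values of $g$ and $g^{-1}$.

To see that it is dense, let $p$ be admissible. The relation of having distance at most $\ell$ in $\Gamma_p$ belongs to $[K]$. So some $x$ has distance greater than $\ell$ from $yx$ in $\Gamma_p$. Extend $p$ to an element $g \in sH$ by a back-and-forth sequence of one-point extensions as above. At each step choose the free end of the new edge outside the current balls of radius $\ell$ about $x$ and $yx$. A path of length at most $\ell$ from $x$ to $yx$ through the new edge would join this end to $x$ or to $yx$ by old edges. So no such path is ever created, and $g \in O_{\Phi, \ell}$.

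There are fewer than $2^{\aleph_0}$ sets $O_{\Phi, \ell}$, so some $g$ lies in all of them. Any finitely many elements of $\langle K, g \rangle$ are words of length at most $\ell$ in $\Phi \cup \{g\}$, for some $\Phi$ and $\ell$. They therefore do not cover $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cosets $s\Aut(\M)$ with $\M$ convex are closed in $S$, so they can be listed in type $2^{\aleph_0}$. Fix $y \in S \setminus \Fin$, and note that $y \notin [\Fin]$. Start with $K_0 = \Fin$, adjoin an element of the next coset at each successor stage by Lemma \ref{step}, and take unions at limits. Throughout we have $|K_\alpha| < 2^{\aleph_0}$ and $y \notin [K_\alpha]$. The union of the $K_\alpha$ is dense, omits $y$, and is transitive on $\overline{\M}$ for every convex $\M$.

This and Lemma \ref{ultrafilter} give the last sentence of the theorem, and show that (iii) implies (i). Dense subgroups are transitive on $\Omega$, so (i) implies (ii). Finally (ii) implies (iii) by Theorem \ref{obstruction}.
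\end{proof}

Theorem \ref{obstruction} applies to many familiar models.

\begin{corollary} (ZFC) No proper subgroup of $S$ is transitive both on $\Omega$ and on the copies of any one of the following: the atomless Boolean algebra; the line graph of the complete graph; a vector space over a finite field with a distinguished hyperplane; a perfect matching with directed edges.
\end{corollary}

\begin{proof}
These models are $\omega$-categorical. Convexity fails, respectively, for an element and its complement, for edges $\{a, x\}$ and $\{b, x\}$ over $\{a, b\}$, for vectors $x$ and $x + v$ over $v$, and for the two ends of an edge. To refute sequential transitivity, compare a chain with an antichain, a star with a matching, vectors inside the hyperplane with vectors outside it, and tails with heads.
\end{proof}

The two groups in Theorem \ref{main} cannot be replaced by one.

\begin{corollary} (ZFC) If $G \leq S$ is transitive on $\Omega$, on the orders of type $\mathbb{Q}$, and on the perfect matchings, then $G = S$.
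\end{corollary}

\begin{proof}
Lemma \ref{threetypes} applies to $(\mathbb{Q}, <)$, so $G \cdot \Fin$ is $1$-compressing and $2$-compressing. A perfect matching is tethered, so $G \cdot \Fin$ is covering. Apply Proposition \ref{criterion} and Lemma \ref{addfin}.
\end{proof}

For groups no assumption on algebraic closure is needed.

\begin{corollary}\label{groups} (ZFC + MA(countable)) Let $\M$ be a countably infinite group. Some proper dense subgroup of $S$ is transitive on $\overline{\M}$ if and only if $\M$ is an elementary abelian $p$-group for some prime $p$. The forward implication holds in ZFC.
\end{corollary}

\begin{proof}
In an elementary abelian group each $H_F$ has a cofinite orbit. Such a group is sequentially transitive by Lemma \ref{twotypes}, and Lemma \ref{ultrafilter} applies.

Conversely, suppose that a subgroup as in the statement exists. Since $H_F$ fixes the subgroup generated by $F$ pointwise, Theorem \ref{obstruction}(b) shows that $\M$ is a union of finite subgroups $M_1 \leq M_2 \leq \cdots$. Take $a \neq 1$. The right cosets of the $M_k$, together with any pairing contained in the map $x \mapsto ax$, show that $\M$ is tethered. It is not convex, because $x \sim_{\{a\}} ax$ for all $x$. So $\M$ is sequentially transitive by Proposition \ref{general}. In particular every infinite characteristic subgroup is cofinite, and hence is all of $\M$.

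An infinite locally finite group has an infinite abelian subgroup \cite{HK}. So, by sequential transitivity, every infinite subset of $\M$ contains two distinct commuting elements. By a theorem of B. H. Neumann \cite{BHN}, the center then has finite index, and so $\M$ is abelian. It has finite exponent, since otherwise we could compare a sequence $(a_n)$ of elements of distinct orders with $(a_{n+1})$. Hence for some prime $p$ the characteristic subgroup $\{x : x^p = 1\}$ is infinite, and it equals $\M$.
\end{proof}

Two questions are left open. The tree $\T$ is not $\omega$-categorical, and we do not know whether the equivalence in Theorem \ref{main} is provable in ZFC for $\omega$-categorical models. We also have no classification for the models outside the scope of Theorems \ref{main} and \ref{obstruction}, namely those in which some $\acl(F)$ is infinite although every $H_F$ has only finitely many orbits of each finite size.

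\end{section}

\end{document}
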